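# Incentivized Participation in Randomized Trials Without Knowing the Participants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomized trial can attract unpaid participants by offering them the benefit of its preliminary data. Li and Slivkins (2022) showed how to do this when all participants share one prior, and the designer knows this prior and a finite list of possible preferences. We remove these assumptions. Each participant has arbitrary private beliefs and preferences, and both the arrival order and the outcomes are adversarial.

We give a single mechanism that is exactly individually rational and truthful. Its mean squared error is within a factor $O(\log(mn)\log(mnT))$ of the best mechanism that knows every participant in advance and adapts to the data without restriction. Here $T$ is the number of participants, $n$ is the number of treatments, and the preliminary data are summarized by one of $m$ values. The comparison needs this summary to be accurate enough, and the outcomes to be noisy. It holds for every horizon and population, even when the usual $1/T$ error is unattainable. We prove a matching $\Omega(\log m\log T)$ lower bound for two treatments and $m\le T$. We also find the optimal error in closed form: for long trials it is of order $(n+\lambda)/T$, where $\lambda$ is the top eigenvalue of a matrix that measures how much the participants agree.

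**Keywords:** randomized controlled trials, incentive-compatibility, prior-free mechanism design, competitive analysis, incentivized exploration

## 1 Introduction

A patient who enters a randomized controlled trial (RCT) gives up the choice of her treatment. If she thinks one treatment is better, she has a reason to stay away. This slows recruitment, and it biases the results, because those who stay away differ from those who enroll.

Li and Slivkins (2022), henceforth LS, proposed to compensate the participants (*agents*) with information. The trial runs a short *warm-up stage*. In the *main stage* that follows, it tilts the randomization towards the treatment (*arm*) that the warm-up data favor. An agent accepts some randomization because she otherwise has no access to these data. LS found the best tilt, up to constant factors in the estimation error.

Their designer knows a great deal. All agents hold the same finitely supported prior, and the designer knows it. Preferences come from a known finite list. For the sharpest result, the designer also has estimates of how often each kind of agent occurs. Real patients disagree about treatments, know things about their own bodies, and weigh side effects in ways that nobody has catalogued.

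**Our scope.** We ask how accurate a voluntary trial can be when the designer knows nothing about the agents. We compare with an *informed* mechanism, which is told everyone's beliefs and preferences in advance and only has to keep them willing to participate.

**Our model.** We keep the objective of LS: the worst-case mean squared error in estimating each arm's average outcome over all $T$ agents, under adversarial outcomes. Each agent now has her own prior, her own utility function and her own model of how she responds to treatment. All three are private, and the sequence of agents is arbitrary. The warm-up data are summarized by a *signal* with $m$ possible values.

Two conditions appear in the results. The signal should be accurate enough for all but a few agents; with finitely many possible states of the world, a logarithmic number of samples suffices. For lower bounds, outcomes should not be nearly deterministic in any state.

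**Our results.** Let $\mathrm{OPT}$ be the smallest error of an informed mechanism on the given sequence of agents.

1. *One mechanism for all populations* (Theorem 5.1). Our mechanism, called Ladder, has error $O(\log(mn)\log(mnT))\cdot\mathrm{OPT}$. Its only parameters are $n$, $m$ and $T$. Every agent weakly prefers to participate and to report truthfully.

2. *A matching lower bound* (Theorem 5.7). For two arms and $2\le m\le T$, every mechanism that must learn about the agents from their reports loses a factor $\Omega(\log m\log T)$. This holds even with a common, known prior. The factor $\log T$ comes from private preferences, and the factor $\log m$ from not knowing who will arrive later.

3. *The optimal error* (Theorems 4.3 and 4.4). We determine $\mathrm{OPT}$ up to constant factors for every $T$, against fully adaptive mechanisms. For long trials it is of order $(n+\lambda)/T$. Here $\lambda$ is the normalized top eigenvalue of a matrix of Hellinger affinities between the agents.

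Ladder treats randomization as a currency in which agents pay for information. It makes $O(\log T)$ offers to each agent, with geometrically spaced demands. Under each offer she may design her own treatment rule, provided that it supplies enough data, or she may decline. One offer is then implemented at random. Supply is valued at prices that rise on the (signal, arm) pairs for which data are getting scarce.

**Significance.** The knowledge that LS assume turns out to be worth only logarithmic factors, and we identify these factors. In particular, LS ask whether the frequencies of agent types can be learned on the fly. For adversarial arrivals, with incentives required for every arrival order, the answer is that a logarithmic loss is unavoidable and a polylogarithmic loss is achievable.

The closed form shows that disagreement helps. If the agents split into $M$ equal camps with disjoint beliefs, then $\lambda$ falls by a factor of $M$, although no individual has become more willing to be randomized. This is a quantitative counterpart of *clinical equipoise* (Freedman, 1987), the principle that a trial is justified by disagreement within a community even if no member is indifferent.

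**Map of the paper.** Section 3 sets up the model. Section 4 treats informed mechanisms. Section 5 presents Ladder, its warm-up stage and the matching lower bound. Examples and the remaining proofs are in the appendices.

## 2 Related work

**Incentivized participation.** LS is the closest work. Their lower bounds assume a long horizon, and a mechanism that ignores new data on a constant fraction of the rounds. Ours need neither assumption, but their constants depend on the noise level. LS also allow an exogenous outside option, which we do not treat.

**Incentivized exploration** uses information asymmetry to make agents follow a bandit algorithm (Kremer et al., 2014; Che and Hörner, 2018; Mansour et al., 2020; Sellke and Slivkins, 2023). Its objectives are regret and the time needed to try each arm. Immorlica et al. (2019) allow private types under a common prior. Ramalingam et al. (2026) allow unknown and conflicting priors, and obtain approximate incentive-compatibility when agents are unsure of their arrival times. Our incentives are exact, but they concern participation and reporting only, since our agents cannot switch arms.

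**Economic design.** Roth and Schoenebeck (2012) and Chen et al. (2018) buy data with money from agents with private costs. Chen and Zheng (2019) make this prior-free, and lose a constant factor under random arrival order. In these papers a type is a single number and there is one budget. Here there is no money, types have high dimension, and the order is adversarial. The sale of information for money is studied by Babaioff et al. (2012) and Bergemann et al. (2018). Chassang et al. (2012) and Narita (2021) let subjects' preferences affect the assignment probabilities.

**Online algorithms.** Ladder combines two known devices. One is a random price from a geometric grid (e.g., Balcan et al., 2008). The other is the exponential potential with doubling from online load balancing (Aspnes et al., 1997). Our lower bound combines the nested sets of Azar et al. (1995) with a discrete form of the envelope argument of Myerson (1981).

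**Statistics and machine learning.** Our estimator is the "implicit exploration" variant of inverse propensity scoring (Kocák et al., 2014). Estimation with small, exogenous propensities is studied by Khan and Tamer (2010), Armstrong and Kolesár (2021) and Mou et al. (2023). Lemma 4.2 applies the two-point method, as used in that literature, together with the divergence decomposition for bandits.

## 3 Our model: incentivized RCT with private beliefs

### 3.1 Bandit model: the interaction protocol

There are $n\ge2$ arms and a finite set $\Omega$ of outcomes. The warm-up stage is a fixed procedure, run on a separate group of participants. Its data determine a *signal* $Z$ in a set $\mathcal Z$ of size $m$.

The main stage has $T\ge2$ rounds. In round $t$, an agent of type $\theta_t$ arrives and reports a type. The mechanism draws an arm $a_t$ from a distribution $p_t$ of its choice, and observes the outcome $\omega_{a_t,t}$. The distribution $p_t$ may depend on everything seen so far.

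The sequence $\boldsymbol\theta=(\theta_1,\dots,\theta_T)$ is arbitrary and fixed in advance. An *adversary* is a distribution over the table of all potential outcomes, in both stages. It may depend on $\boldsymbol\theta$, and the table is drawn before the trial starts.

### 3.2 Statistical model: the performance objective

For each scoring function $f:\Omega\to[0,1]$ and arm $a$, the mechanism outputs an estimate $\hat f(a)$. Its error is
$$
\mathrm{ERR}(\mathrm{mech}\mid\boldsymbol\theta)=\sup_{\text{adversaries}}\ \sup_{f,\,a}\ \mathbb E\Big[\Big(\hat f(a)-\frac1T\sum_{t=1}^T f(\omega_{a,t})\Big)^2\Big].
$$
The target averages over all agents, however unwilling they are to be randomized.

### 3.3 Economic model: agents, beliefs and incentives

Let $\Psi$ be a measurable space of *states*. A *type* $\theta$ consists of a prior $P_\theta$ on $\Psi$, a utility function $u_\theta:\Omega\to[0,1]$, and an outcome distribution $D_\theta(\psi,a)$ for each state and arm. Let $U_\theta(\psi,a)$ be the mean of $u_\theta$ under $D_\theta(\psi,a)$. All functions of the state are assumed measurable.

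Let $\mathrm{adv}_\psi$ be the adversary that draws all entries independently, using $D_\theta(\psi,a)$ for a participant of type $\theta$. An agent of type $\theta$ believes that the adversary is $\mathrm{adv}_\psi$ with $\psi\sim P_\theta$. She sees neither the trial's outcomes nor her assigned arm. Her outside option is to take her *favorite* arm, one that maximizes $\mathbb E_{\psi\sim P_\theta}U_\theta(\psi,a)$.

A *state-aware policy* $\sigma$ gives a distribution $\sigma(\psi,\cdot)$ over arms for each state. Its utility to type $\theta$ is $\mathbb E_{\psi\sim P_\theta}\sum_a\sigma(\psi,a)U_\theta(\psi,a)$. It is *Bayesian individually rational* (BIR) for $\theta$ if this is at least the utility of her outside option. The *interim policy* of a mechanism in round $t$ is
$$
\sigma_t(\psi,a)=\Pr[\,a_t=a\text{ under }\mathrm{adv}_\psi\,].
$$

We compare two classes of mechanisms.

- An *informed* mechanism is given $\boldsymbol\theta$ in advance. Each $\sigma_t$ must be BIR for $\theta_t$. Let $\mathrm{OPT}(\boldsymbol\theta)$ be the infimum of $\mathrm{ERR}$ over these mechanisms.
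- An *uninformed* mechanism sees only the reports made so far. Whatever the earlier types were, $\sigma_t$ must be BIR for a truthful agent. The mechanism must also be *Bayesian incentive-compatible* (BIC): whatever the earlier types were, no false report gives her an interim policy of higher utility.

Our lower bounds, and only these, use a *noise level* $\kappa\in(0,1/2]$. We assume that for each $\psi$ and $a$ there is a set of outcomes whose probability under $D_{\theta_t}(\psi,a)$ lies in $[\kappa,1-\kappa]$ for all $t$. Such a $\kappa$ exists under the finiteness and full-support assumptions of LS.

### 3.4 Preliminaries

**Stakes and reluctance.** For a type $\theta$ and an arm $a$, define the measure
$$
W_{\theta,a}(d\psi)=\big(\max_{a'}U_\theta(\psi,a')-U_\theta(\psi,a)\big)\,P_\theta(d\psi).
$$
It records the states in which the agent fears arm $a$. Compared with always getting the best arm, a policy $\sigma$ loses
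$$
\mathrm{loss}_\theta(\sigma)=\sum_a\int\sigma(\psi,a)\,W_{\theta,a}(d\psi).
$$
The outside option loses $s_\theta=\min_aW_{\theta,a}(\Psi)$, which is the agent's value for learning the state. So $\sigma$ is BIR if and only if $\mathrm{loss}_\theta(\sigma)\le s_\theta$.

The agent's *reluctance* is $R_\theta=\sum_aW_{\theta,a}(\Psi)/s_\theta$, with $R_\theta=\infty$ if $s_\theta=0$. Note that $R_\theta\ge n$. The policy that gives each arm probability $1/R_\theta$, and the rest to the best arm, is BIR.

**Signal policies.** A *signal policy* $\pi$ gives a distribution $\pi(z,\cdot)$ over arms for each $z\in\mathcal Z$. Its utility to type $\theta$ is $\sum_{z,a}\pi(z,a)V_\theta(z,a)$, where
$$
V_\theta(z,a)=\mathbb E_{\psi\sim P_\theta}\big[\Pr[Z=z\text{ under }\mathrm{adv}_\psi]\cdot U_\theta(\psi,a)\big].
$$
Loss and BIR are defined through this utility. The outside option is the best constant signal policy.

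We measure the accuracy of the signal in the spirit of Le Cam (1964). Fix a *decoder*, that is, a randomized map from $\mathcal Z$ to $\Psi$. It is the same for all agents and is used only in the analysis. Let $Q(\psi,\cdot)$ be the law of the decoded signal under $\mathrm{adv}_\psi$. For a measure $W$ on $\Psi$, write $WQ=\int Q(\psi,\cdot)\,W(d\psi)$.

**Definition 3.1.** The signal *resolves* type $\theta$ if
$$
\sum_a\ \sup_{B\subseteq\Psi}\big|W_{\theta,a}Q(B)-W_{\theta,a}(B)\big|\le s_\theta/2 .
$$
Let $T_{\rm bad}$ be the number of unresolved agents in $\boldsymbol\theta$.

If the decoder recovers every state with probability at least $1-\xi$, then the left-hand side is at most $\xi\sum_aW_{\theta,a}(\Psi)$. Hence
$$
\text{every type with finite reluctance and }\ \xi R_\theta\le 1/2\ \text{ is resolved.}\tag{3.1}
$$
Section 5.3 gives sample sizes, for finite and for continuous state spaces.

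**The estimator.** Given shifts $\gamma_t>0$, we use
$$
\hat f(a)=\min\Big\{1,\ \frac1T\sum_t\frac{\mathbf 1\{a_t=a\}\,f(\omega_{a,t})}{p_t(a)+\gamma_t}\Big\}.\tag{3.2}
$$

**Lemma 3.2.** Suppose $p_t=\pi_t(Z,\cdot)$, where the signal policies $\pi_t$ and the shifts $\gamma_t$ are determined by $\boldsymbol\theta$. Then
$$
T^2\cdot\mathrm{ERR}\le\max_{z,a}\Big[\Big(\sum_t\frac{\gamma_t}{\pi_t(z,a)+\gamma_t}\Big)^2+\sum_t\frac1{\pi_t(z,a)+\gamma_t}\Big].
$$

*Proof.* Condition on the outcome table and on $Z$. The summands in (3.2) are then independent. With $p=p_t(a)$, the $t$-th summand estimates $f(\omega_{a,t})$ with absolute bias at most $\gamma_t/(p+\gamma_t)$. Its variance is at most $p/(p+\gamma_t)^2\le1/(p+\gamma_t)$. Truncation at $1$ cannot increase the error. ∎

## 4 Known agents

### 4.1 Benchmark

Suppose we want to estimate a sum of $T$ scores to within about $b$. An agent sampled with probability $p$ can be reweighted, which adds variance $1/p$, or ignored, which adds bias $1$. She uses up a fraction $1/(b^2p)$ of the error budget in the first case, and $1/b$ in the second. This suggests the *load*
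$$
\ell_b(p)=\frac1{b+b^2p}.
$$
The load is convex and decreasing in $p$, and decreasing in $b$. It satisfies $\ell_{2b}(p/2)=\ell_b(p)/2$.

The *radius* $\rho=\rho(\boldsymbol\theta)$ is the infimum of all $b>0$ for which there are state-aware policies $\sigma_t$, each BIR for $\theta_t$, such that
$$
\sum_t\ell_b(\sigma_t(\psi,a))\le1\qquad\text{for all }\psi\in\Psi,\ a\in[n].\tag{4.1}
$$
Our benchmark is $\mathrm{bench}(\boldsymbol\theta)=\rho^2/T$. Since $\ell_b(p)\le1/(b^2p)$, it is no larger than the benchmarks of LS, in their setting with our outside option.

Define $\rho_Z$ in the same way, with signal policies and pairs $(z,a)$. This infimum is attained, by compactness. Both radii lie in $[1,T]$, because $\ell_b(1)\le\ell_b(p)\le1/b$. The first inequality also gives $\rho^2+\rho\ge T$, so $\rho^2\ge T/2$.

**Lemma 4.1.** $\rho_Z\le2\max(\rho,T_{\rm bad})$.

*Proof.* Take $b>\max(\rho,T_{\rm bad})$ and BIR policies $\sigma_t$ that satisfy (4.1). Give each unresolved agent her outside option. At scale $2b$, these agents put a load of at most $T_{\rm bad}/(2b)\le1/2$ on each pair $(z,a)$.

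Consider a resolved agent $t$ of type $\theta$. Let $\sigma_t'$ be the average of $\sigma_t$ and the policy that picks her best arm in each state. Then $\mathrm{loss}_\theta(\sigma'_t)\le s_\theta/2$. Let $\pi_t(z,a)=\mathbb E\,\sigma'_t(\psi_z,a)$, where $\psi_z$ is the decoder's output on $z$. By Definition 3.1,
$$
\mathrm{loss}_\theta(\pi_t)=\sum_a\int\sigma_t'(\psi,a)\,W_{\theta,a}Q(d\psi)\le\mathrm{loss}_\theta(\sigma_t')+s_\theta/2\le s_\theta .
$$
So $\pi_t$ is BIR. By convexity and $\sigma'_t\ge\sigma_t/2$, we have $\ell_{2b}(\pi_t(z,a))\le\frac12\mathbb E\,\ell_b(\sigma_t(\psi_z,a))$. By (4.1), the resolved agents also contribute at most $1/2$. Hence $\rho_Z\le2b$. ∎

### 4.2 Upper and lower bounds

The statistical tool for our lower bounds is the following lemma. It is proved in Appendix B.

**Lemma 4.2.** Consider any mechanism, with interim policies $\sigma_t$ on the sequence $\boldsymbol\theta$. If $\sum_t\ell_b(\sigma_t(\psi,a))\ge1$ for some $\psi$, $a$ and $b>0$, then $\mathrm{ERR}(\mathrm{mech}\mid\boldsymbol\theta)\ge\kappa^3b^2/(96T^2)$.

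**Theorem 4.3.** For every $T\ge 2$ and every sequence $\boldsymbol\theta$,
$$
\frac{\kappa^3}{96}\cdot\frac{\mathrm{bench}(\boldsymbol\theta)}T\ \le\ \mathrm{OPT}(\boldsymbol\theta)\ \le\ 8\max\Big\{\frac{\mathrm{bench}(\boldsymbol\theta)}T,\ \frac{T_{\rm bad}^2}{T^2}\Big\}.
$$

*Proof.* The interim policies of an informed mechanism are BIR, so they violate (4.1) for every $b<\rho$. Lemma 4.2 then gives the lower bound.

For the upper bound, use the signal policies that attain $b=\rho_Z$, with shifts $\gamma_t=1/b$. The two sums in Lemma 3.2 equal $b$ and $b^2$ times the total load. So $T^2\,\mathrm{ERR}\le2\rho_Z^2$, and Lemma 4.1 completes the proof. ∎

### 4.3 A closed form

Assume that every reluctance is finite. Take a $\sigma$-finite measure $\mu$ that dominates the agents' priors, and define
$$
\phi_t(\psi,a)=\Big(\frac1{s_{\theta_t}}\,\frac{dW_{\theta_t,a}}{d\mu}(\psi)\Big)^{1/2}.
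$$
Below, integrals and inner products are over $\Psi\times[n]$, with respect to $\mu$ times the counting measure. A policy $\sigma$ is BIR for $\theta_t$ if and only if $\int\phi_t^2\sigma\le1$.

The *affinity matrix* $G$ has entries $G_{tt'}=\langle\phi_t,\phi_{t'}\rangle$, which do not depend on $\mu$. Its diagonal lists the reluctances. An off-diagonal entry is large when two agents fear the same arms in the same states. Let $\lambda=\lambda_{\max}(G)/T$.

**Theorem 4.4.** We have $\mathrm{bench}(\boldsymbol\theta)\le n+\lambda$. If $T\ge\max_tR_{\theta_t}^2$, then also $\mathrm{bench}(\boldsymbol\theta)\ge(n+\lambda)/6$.

*Proof.* The upper bound follows the pattern of Schur's test. Fix $\Lambda>T\lambda$. The vector $v=\sum_{k\ge0}(G/\Lambda)^k\mathbf 1$ is positive and satisfies $Gv\le\Lambda v$. Put
$$
x=\sum_tv_t\phi_t,\qquad y_t=\Lambda v_t\phi_t/x,
$$
with $y_t=0$ where $\phi_t=0$. Then $\sum_ty_t\le\Lambda$ pointwise.

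In state $\psi$, let $\sigma_t$ give each arm $a$ probability $1/(n+y_t(\psi,a))$, and add the remaining probability to the agent's best arm. The latter causes no loss, so
$$
\int\phi_t^2\sigma_t\le\int_{\phi_t>0}\frac{\phi_t^2}{y_t}=\frac{\langle\phi_t,x\rangle}{\Lambda v_t}=\frac{(Gv)_t}{\Lambda v_t}\le1 .
$$
Thus $\sigma_t$ is BIR. Moreover $\sum_t1/\sigma_t\le Tn+\Lambda$ pointwise, which gives $\rho^2\le Tn+\Lambda$. Now let $\Lambda$ decrease to $T\lambda$.

For the lower bound, let $R=\max_tR_{\theta_t}$. Take $b>\rho$ and BIR policies that satisfy (4.1). The functions $h_t=\sigma_t+1/b$ satisfy $\sum_t1/h_t\le b^2$ pointwise, and $\int\phi_t^2h_t\le1+R/b$. For any $x$ of unit norm, Cauchy–Schwarz gives
$$
\sum_t\langle\phi_t,x\rangle^2\le\sum_t\Big(\int\phi_t^2h_t\Big)\Big(\int\frac{x^2}{h_t}\Big)\le b^2+Rb .
$$
The supremum of the left-hand side over $x$ is $T\lambda$.

Next, $\sum_ah_t(\psi,a)=1+n/b$, so the average of $1/h_t(\psi,a)$ over the arms is at least $n/(1+n/b)$. Summing over $t$ gives $Tn\le b^2+nb\le b^2+Rb$.

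Therefore $b^2+Rb\ge X:=T\max(n,\lambda)$. Since $R\le\sqrt X$ and $\frac13+\frac1{\sqrt3}<1$, this forces $b^2\ge X/3\ge T(n+\lambda)/6$. ∎

## 5 Unknown agents

An uninformed mechanism faces two obstacles. An agent who is asked how much randomization she can tolerate will understate it. And the load must be balanced across all pairs $(z,a)$ before the later agents are known.

### 5.1 Our mechanism: Main stage

Let $L=\lceil\log_2(1+2T)\rceil$. Ladder keeps a guess $b$ of the radius, initially $1$. It also keeps a counter $C(i)$ for each pair $i=(z,a)$, initially $0$. Round $t$ proceeds as follows.

1. *Prices.* Set $q(i)=e^{C(i)/5}$. The cost of a signal policy is
$$
\mathrm{cost}(\pi)=\frac{\sum_iq(i)\,\ell_b(\pi(i))}{\sum_iq(i)} .
$$

2. *Offers.* The agent reports her table $V_\theta$. For each $j\in[L]$, find the policy that is best for her among those of cost at most $2^j\ell_b(1)$. If it exists and is BIR, call it $\pi_{t,j}$. Otherwise let $\pi_{t,j}$ be her outside option.

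3. *Assignment.* Draw $a_t$ from $p_t=\frac1L\sum_j\pi_{t,j}(Z,\cdot)$. Record the shift $\gamma_t=1/(Lb)$.

4. *Update.* Let $\pi_t$ be the cheapest of $\pi_{t,1},\dots,\pi_{t,L}$. Add $\ell_b(\pi_t(i))$ to each $C(i)$. If some counter now exceeds $5\ln(2mn)$, double $b$ and reset all counters to $0$.

Ties are broken by a fixed rule. At the end, Ladder outputs the estimator (3.2). Each offer is a convex program in $mn$ variables. The prices depend only on earlier reports, so they can be published without revealing any outcome.

**Theorem 5.1.** Ladder is BIR and BIC for all types. Let $H=1+5\ln(2mn)$. For every $T\ge2$ and every sequence $\boldsymbol\theta$,
$$
\mathrm{ERR}(\text{Ladder}\mid\boldsymbol\theta)\le64\,H(H+L)\cdot\max\Big\{\frac{\mathrm{bench}(\boldsymbol\theta)}T,\ \frac{T_{\rm bad}^2}{T^2}\Big\}.
$$
In particular, if $T_{\rm bad}\le\sqrt T$, then
$$
\mathrm{ERR}(\text{Ladder}\mid\boldsymbol\theta)\le O\big(\kappa^{-3}\log(mn)\log(mnT)\big)\cdot\mathrm{OPT}(\boldsymbol\theta).
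$$

### 5.2 Proof of the positive result (Theorem 5.1)

**Incentives.** Offer $j$ is a menu that consists of the policies of cost at most $2^j\ell_b(1)$ and the constant policies. This menu does not depend on the agent's report or on any outcome. A truthful report selects her best item from each menu, and her utility is the average over the $L$ menus. So truthful reporting is optimal. Every menu contains her outside option, so the mechanism is BIR.

**Costs.** One of the offers obtains nearly as much from the agent as an informed mechanism could.

**Lemma 5.2.** In a round $t$ with $b\le2T$, every signal policy $\pi$ that is BIR for $\theta_t$ satisfies $\mathrm{cost}(\pi_t)\le2\,\mathrm{cost}(\pi)$.

*Proof.* All costs lie between $\ell_b(1)$ and $\ell_b(0)=(1+b)\ell_b(1)\le2^L\ell_b(1)$. So some $j\in[L]$ has
$$
\mathrm{cost}(\pi)\le2^j\ell_b(1)\le2\,\mathrm{cost}(\pi).
$$
The agent's best policy under this cap is at least as good for her as $\pi$, so it is BIR and is selected as $\pi_{t,j}$. Hence $\mathrm{cost}(\pi_t)\le\mathrm{cost}(\pi_{t,j})\le2\,\mathrm{cost}(\pi)$. ∎

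**Loads.** An *epoch* is a maximal interval of rounds with the same guess $b$.

**Lemma 5.3.** The guess always satisfies $b<2\rho_Z$.

*Proof.* Let $b$ be the power of two in $[\rho_Z,2\rho_Z)$, so that $1\le b\le2T$. It suffices to show that this guess, if reached, is never doubled. Fix BIR signal policies $\pi^*_t$ with $\sum_t\ell_b(\pi_t^*(i))\le1$ for all $i$.

Consider any round $\tau$ of the epoch with guess $b$. Let $q_t$ be the prices in a round $t\le\tau$ of this epoch. Let $\bar q(i)=e^{C(i)/5}$ just after the counters are increased in round $\tau$. Then $q_t\le\bar q$.

Loads are at most $1$, and $e^{y/5}-1\le\frac6{25}y$ for $y\in[0,1]$. By Lemma 5.2, round $t$ raises the sum of the prices by at most
$$
\frac6{25}\sum_iq_t(i)\,\ell_b(\pi_t(i))\ \le\ \frac{12}{25}\sum_iq_t(i)\,\ell_b(\pi_t^*(i))\ \le\ \frac12\sum_i\bar q(i)\,\ell_b(\pi_t^*(i)).
$$
Summing over these rounds gives $\sum_i\bar q(i)-mn\le\frac12\sum_i\bar q(i)$. So $\bar q(i)\le2mn$ for every $i$, and no counter exceeds $5\ln(2mn)$. ∎

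**Error.** Fix a pair $i=(z,a)$ and suppose $Z=z$. In a round with guess $b$ we have $p_t(a)\ge\pi_t(i)/L$ and $\gamma_t=1/(Lb)$. Therefore
$$
\frac{\gamma_t}{p_t(a)+\gamma_t}\le b\,\ell_b(\pi_t(i)),\qquad\frac1{p_t(a)+\gamma_t}\le Lb^2\,\ell_b(\pi_t(i)).
$$
Within one epoch the loads $\ell_b(\pi_t(i))$ sum to at most $H$. By Lemma 5.3, the guesses of all epochs sum to at most $4\rho_Z$, and their squares sum to at most $\frac{16}3\rho_Z^2$. All policies and shifts are determined by $\boldsymbol\theta$, so Lemma 3.2 gives
$$
T^2\cdot\mathrm{ERR}\le(4\rho_ZH)^2+\tfrac{16}3L\rho_Z^2H\le16\,H(H+L)\,\rho_Z^2.\tag{5.1}
$$
Lemma 4.1 yields the first bound in the theorem. The second follows from Theorem 4.3 and $\rho^2\ge T/2$. ∎

**Remark 5.4.** Two extensions follow from the same proof.

(a) Up to and including (5.1), we used only the tables $V_\theta$. So the incentive guarantees and (5.1) hold for any beliefs about the signal and one's own outcomes, including beliefs that change with time.

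(b) Suppose all agents are resolved and have reluctance at most a known $R$. The proof of Lemma 4.1 then gives each agent a BIR signal policy with all entries at least $1/(2R)$. Its cost is at most $2R\,\ell_b(1)$. So Lemma 5.2, applied to the cheapest BIR policy, holds with $L=\lceil\log_2(2R)\rceil$. With this $L$ the error is $O(H(H+\log R)(n+\lambda)/T)$, and the factor $\log T$ disappears.

### 5.3 Our mechanism: Warm-up stage

In this subsection, outcome distributions $D(\psi,a)$ are the same for all participants. Priors and utilities remain arbitrary. The proofs are in Appendix C.

**Proposition 5.5.** Suppose the warm-up stage collects $N$ samples of each arm.

(a) Let $\Psi$ be finite, and let any two states differ by at least $\Delta$ in the probability of some outcome of some arm. Let $Z$ be the state closest to the empirical frequencies in the sup norm, so that $m=|\Psi|$. Then type $\theta$ is resolved if $N\ge2\Delta^{-2}\ln(6n|\Omega|R_\theta)$.

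(b) Let outcomes be binary, and let $\Psi=[\kappa,1-\kappa]^n$ list the success probabilities. Let $Z$ list the success counts, so that $m=(N+1)^n$. Suppose each $W_{\theta,a}$ has a density, with respect to the uniform distribution on $\Psi$, that is $\Lambda$-Lipschitz in the sup norm. Then $\theta$ is resolved if $N\ge8\ln(2n)(n\Lambda/s_\theta)^2$.

In setting (a), the samples can be collected without payments and without knowing the participants, in two parts. In the first part, everyone gets her favorite arm. In the second part, each agent answers $L$ offers, one of which is implemented uniformly at random. Offer $j$ gives her a uniformly random arm with probability $2^{-j}$, and otherwise her best arm given the data of the first part. She accepts if this is BIR, and otherwise gets her favorite arm. This procedure is BIR and BIC for the same reason as Ladder.

**Proposition 5.6.** Consider the setting of Proposition 5.5(a).

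(a) Suppose that at least $16nLN/\varepsilon$ agents in the second part would gain at least $\varepsilon\ge2^{-L}$ in expected utility from seeing the data of the first part. Then the conclusion of Proposition 5.5(a) holds for this procedure.

(b) Conversely, suppose that all outcome distributions have full support and each participant has a unique favorite arm. Suppose also that nobody would gain from learning the exact outcome distributions of the arms that are somebody's favorite. Then every mechanism that is BIR in both stages gives everyone her favorite arm.

Thus the warm-up stage needs only a small group of willing agents. Difficult types do not have to take part in it.

### 5.4 Lower bound

**Theorem 5.7.** Let $K,J\ge1$ be integers, and let $T\ge24K^24^J$. There is a set of types with $n=2$ arms, $2^{K-1}+1$ states, a common prior and $\kappa=1/2$, for which the following holds. For any warm-up stage and any uninformed mechanism, some sequence $\boldsymbol\theta$ has
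$$
\mathrm{ERR}(\mathrm{mech}\mid\boldsymbol\theta)\ge c\,KJ\cdot\frac{\mathrm{bench}(\boldsymbol\theta)}T,
$$
where $c>0$ is an absolute constant. Moreover, $\lceil\log_2(2T)\rceil$ warm-up samples give a signal in $\Psi$ that resolves all these types. With that signal, $\mathrm{bench}(\boldsymbol\theta)/T\ge\mathrm{OPT}(\boldsymbol\theta)/8$.

For $2\le m\le T$ and $T$ above an absolute constant, take $K=\lceil\log_2m\rceil$ and $J=\lfloor\frac14\log_2T\rfloor$. There are then at most $m$ states. Together with Theorem 5.1, this shows that for two arms and a constant noise level, **the best possible ratio to $\mathrm{OPT}$ is $\Theta(\log m\log T)$.**

The proof has four steps. We build types that differ in which side effects they fear and in how much they value a cure. We show that truthfulness limits the total randomization across $J$ levels of reluctance. We then choose a random sequence of types that concentrates this shortage on one state. Finally, we bound the benchmark with Theorem 4.4.

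*Proof.* **The types.** Let $M=2^{K-1}$ and $\Psi=\{0,1,\dots,M\}$. The common prior gives probability $1/2$ to state $0$, and $1/(2M)$ to each other state. The outcomes are $e_0,\dots,e_M$ and two neutral outcomes. Arm 1 gives each neutral outcome with probability $1/2$. In state $\psi$, arm 2 gives $e_\psi$ or a fixed neutral outcome, each with probability $1/2$. Think of $e_0$ as a cure and of $e_1,\dots,e_M$ as side effects.

A type is a pair $(A,r)$, with $\emptyset\ne A\subseteq[M]$ and $r\ge1$. Her utility is $\frac12+\frac{|A|}{2Mr}$ for $e_0$. It is $0$ for $e_i$ with $i\in A$, and $\frac12$ for every other outcome. Her only nonzero stakes are
$$
W_{1}(\{0\})=\frac{|A|}{8Mr},\qquad W_{2}(\{i\})=\frac1{8M}\quad(i\in A).
$$
So arm 1 is her favorite, $s=|A|/(8Mr)$, and her reluctance is $1+r$. Her gain from a policy $\sigma$ over the outside option is
$$
s\cdot(x-rp),\qquad\text{where}\quad x=\sigma(0,2),\quad p=\frac1{|A|}\sum_{i\in A}\sigma(i,2).\tag{5.2}
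$$

We use the values $r_j=K2^j$ for $j\in[J]$, so all reluctances are at most $T$. Any $N$ samples of arm 2 reveal the state with probability $1-2^{-N}$. The last two sentences of the theorem now follow from (3.1) and Theorem 4.3.

**One round.** Fix a round, the earlier types, and a set $A$. Let $(x_j,p_j)$ be the values in (5.2) for the interim policy after the report $(A,r_j)$. Put $g_j=x_j-r_jp_j$. Type $(A,r_j)$ does not gain by reporting $(A,r_{j+1})$, so
$$
g_j\ge x_{j+1}-r_jp_{j+1}=g_{j+1}+\tfrac12r_{j+1}p_{j+1}.
$$
Also $g_J\ge0$ by BIR, and $g_1\le1-r_1p_1$. Summing these inequalities gives
$$
\sum_jr_jp_j\le2.\tag{5.3}
$$

**The sequence.** Draw $i^*$ uniformly from $[M]$. For $k\in[K]$, let $A_k$ be the dyadic block of size $2^{K-k}$ that contains $i^*$. Split the rounds into $K$ consecutive phases, each of length at most $2T/K$. Each agent in phase $k$ has type $(A_k,r_j)$, where $j$ is drawn independently with probability $w_j=2^{-j}/(1-2^{-J})$. Note that $K\le w_jr_j\le2K$.

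Let $b^2=TKJ^2/6$. The assumption on $T$ gives $b\ge2K2^J\ge\sum_jr_j$. Consider a round $t$ in phase $k$, and condition on $A_k$ and the earlier types. Then $i^*$ is uniform on $A_k$ and independent of $j$, and the interim policy is determined by $j$. By convexity, Cauchy–Schwarz and (5.3),
$$
\mathbb E\,\ell_b(\sigma_t(i^*,2))\ \ge\ \frac1{b^2}\sum_j\frac{w_j}{p_j+1/b}\ \ge\ \frac1{b^2}\cdot\frac{\big(\sum_j\sqrt{w_jr_j}\big)^2}{\sum_jr_j(p_j+1/b)}\ \ge\ \frac{KJ^2}{3b^2}=\frac2T .
$$
So the total load on the pair $(i^*,2)$ at scale $b$ has expectation at least $2$.

Let $\beta$ be the random scale at which this total load equals $1$. The load at scale $b$ is at most $\max(1,\beta^2/b^2)\le1+\beta^2/b^2$, because $b^2\ell_b(p)$ increases in $b$. Hence $\mathbb E\beta^2\ge b^2$. Lemma 4.2, applied to each realized sequence, gives
$$
\mathbb E\big[T^2\,\mathrm{ERR}(\mathrm{mech}\mid\boldsymbol\theta)\big]\ge\frac{\mathbb E\beta^2}{768}\ge\frac{TKJ^2}{6\cdot768}.\tag{5.4}
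$$

**The benchmark.** Let $\mu$ be the counting measure. An agent of type $(A_k,r)$ has $\phi=\chi_0+\sqrt r\,\chi_k$. Here $\chi_0$ is the indicator of the pair $(0,1)$, and $\chi_k$ is the indicator of $A_k\times\{2\}$, scaled to unit norm. The vector $\chi_0$ is orthogonal to the others, and it contributes the all-ones matrix to $G$.

For $k,k'\ge1$ we have $\langle\chi_k,\chi_{k'}\rangle=2^{-|k-k'|/2}$. This Gram matrix has row sums below $6$. Let $S_k$ be the sum of the values $r$ in phase $k$. Then $\lambda_{\max}(G)\le T+6\max_kS_k$, and Theorem 4.4 gives
$$
\rho^2\le3T+6\max_kS_k .
$$

Since $\mathbb Er\le2KJ$, we have $\mathbb ES_k\le4TJ$. Also
$$
\sum_k\mathrm{Var}(S_k)\le T\cdot K2^J\cdot2KJ\le(TJ)^2 .
$$
So $\mathbb E\max_kS_k\le5TJ$, and $\mathbb E\rho^2\le33\,TJ$. Comparing with (5.4), some sequence satisfies $T^2\,\mathrm{ERR}\ge c\,KJ\rho^2$, with $c=1/(198\cdot768)$. ∎

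**Remark 5.8.** Each factor also arises on its own. With $K=1$, there are two states and the types are i.i.d. from a known distribution, yet their privacy costs $\Omega(\log T)$.

With $J=1$, the proof does not use BIC. So a mechanism that observes each type on arrival still loses $\Omega(\log m)$. In that setting, knowing the type frequencies would remove the loss, since by convexity the policies in (4.1) can be taken to depend only on the type. This is the negative half of our answer to the question of LS. It uses our requirement that incentives hold whatever the earlier types are. LS require them only on average over i.i.d. types.

## 6 Conclusions and open questions

A trial can pay its participants with information without knowing what they believe or want. One mechanism does this for all populations, and loses two logarithmic factors compared with a designer who knows everyone. Both factors are necessary. For long trials, the informed designer's error is governed by a single eigenvalue.

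Several questions remain. First, our upper bound is $O(\log^2m)$ when $m$ is much larger than $T$, and we have not matched it in that range. Second, we expect the dependence on $m$ to improve when agents arrive in random order. Third, our main stage uses only the warm-up data, so unresolved agents are charged as bias. One would like to win them over with data from the main stage. Finally, blinding is essential to our argument. What is achievable when an agent sees her arm and can then refuse it?

## Appendix A. Simple examples

**Homogeneous agents.** If all agents have the same type $\theta$, then every entry of $G$ equals $R_\theta$, and $\lambda=R_\theta$. This is exactly the homogeneous benchmark of LS.

**Camps.** Split the agents into $M$ camps of equal size. Each camp has one type, of reluctance $R$, and the priors of different camps are mutually singular. Then $G$ is block-diagonal and $\lambda=R/M$. If $M\ge R/n$, the benchmark is at most $2n$. For comparison, uniform randomization with no incentive constraints gives the bound $n$.

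**Heavy-tailed reluctance.** Take the types of Theorem 5.7 with $M=1$, and let agent $t$ have $r_t=(T/t)^{1/\alpha}$ for a fixed $\alpha>0$. By (5.2), every BIR policy has $\sigma(1,2)\le1/r_t$. The policy with $\sigma(0,2)=1/2$ and $\sigma(1,2)=1/(2r_t)$ is BIR, and all its entries are at least $1/(2r_t)$.

So $\rho$ is within a factor of $2$ of the solution of $\sum_t\ell_b(1/r_t)=1$. Up to constants, this equation reads $b^2=\sum_t\min(b,r_t)$. All types are resolved by $O(\log T)$ warm-up samples, and Theorem 4.3 gives
$$
\mathrm{OPT}\asymp\begin{cases}1/T&\text{if }\alpha>1,\\ (\log T)/T&\text{if }\alpha=1,\\ T^{-2\alpha/(1+\alpha)}&\text{if }\alpha<1.\end{cases}
$$
Given these samples, Ladder attains each rate up to a factor $O(\log T)$ without being told $\alpha$.

## Appendix B. Statistical lower bound: Proof of Lemma 4.2

Write $\mathcal E=T^2\,\mathrm{ERR}(\mathrm{mech}\mid\boldsymbol\theta)$. The *transcript* consists of the mechanism's random seed and everything it observes in both stages.

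**Unobserved outcomes.** Some arm $a'$ has $\sum_t\sigma_t(\psi,a')\le T/2$. Let $f$ be the indicator of the set of outcomes given by the noise assumption for $(\psi,a')$. Under $\mathrm{adv}_\psi$, conditional on the transcript, the entries $\omega_{a',t}$ with $a_t\ne a'$ are independent and have their original distributions. Each adds at least $\kappa(1-\kappa)\ge\kappa/2$ to the conditional variance of $\sum_tf(\omega_{a',t})$. There are at least $T/2$ such entries in expectation, so
$$
\mathcal E\ge\kappa T/4.\tag{B.1}
$$

**Two adversaries.** Write $x_t=\sigma_t(\psi,a)$. By increasing $b$, we may assume that $\sum_t\ell_b(x_t)=1$. Let $B$ be the set of outcomes given by the noise assumption for $(\psi,a)$, and now let $f=\mathbf 1_B$.

The first adversary is $\mathrm{adv}_\psi$. The second differs from it only in the main-stage entries of arm $a$. In round $t$, it raises the probability of $B$ by
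$$
\delta_t=\frac{\kappa/2}{1+bx_t},
$$
and keeps the conditional distributions on $B$ and on its complement. Let $S=\sum_tf(\omega_{a,t})$, and let $\mu_0,\mu_1$ be its means under the two adversaries. Then $\mu_1-\mu_0=\sum_t\delta_t=\kappa b/2$.

The raised probability $y_t$ lies in $[\kappa,1-\kappa/2]$, so $y_t(1-y_t)\ge3\kappa/8$. The KL-divergence of the original distribution of $\omega_{a,t}$ relative to the raised one is at most the $\chi^2$-divergence, which is $\delta_t^2/(y_t(1-y_t))$.

By the chain rule (as in Lattimore and Szepesvári, 2020, Lemma 15.1), the KL-divergence between the two laws of the transcript is a weighted sum of these terms. The weight of round $t$ is the probability $x_t$ that arm $a$ is drawn under the first adversary. This holds however the mechanism adapts. Hence
$$
\mathrm{KL}\le\frac{2\kappa}3\sum_t\frac{x_t}{(1+bx_t)^2}\le\frac{2\kappa}3\sum_t\ell_b(x_t)\le\frac13 .
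$$
By Pinsker's inequality, the two laws are within $1/2$ in total variation.

**Conclusion.** Let $\hat S=T\hat f(a)$. Pointwise, $(\hat S-\mu_0)^2+(\hat S-\mu_1)^2\ge(\mu_1-\mu_0)^2/2$. Integrate this against the common part of the two laws, which has mass at least $1/2$. It follows that under one of the two adversaries,
$$
\mathbb E(\hat S-\mathbb ES)^2\ge(\mu_1-\mu_0)^2/8=\kappa^2b^2/32 .
$$
On the other hand, by (B.1) and $\kappa\le1/2$,
$$
\mathbb E(\hat S-\mathbb ES)^2\le2\,\mathbb E(\hat S-S)^2+2\,\mathrm{Var}(S)\le2\mathcal E+T/2\le3\mathcal E/\kappa .
$$
So $\mathcal E\ge\kappa^3b^2/96$. ∎

## Appendix C. Warm-up stage: Proofs of Propositions 5.5 and 5.6

**Proof of Proposition 5.5.** (a) Use the identity decoder. The signal is correct if all $n|\Omega|$ empirical frequencies have error less than $\Delta/2$. By Hoeffding's inequality, this fails with probability at most $2n|\Omega|e^{-N\Delta^2/2}$. The assumption on $N$ gives
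$$
3n|\Omega|\,e^{-N\Delta^2/2}\le1/(2R_\theta),\tag{C.1}
$$
so (3.1) applies.

(b) Let the decoder draw from the posterior given $Z$ under the uniform prior on $\Psi$. Draw $\psi$ uniformly, then $Z$, then the decoded state $\psi'$. The pairs $(\psi,Z)$ and $(\psi',Z)$ have the same law. If $w$ is the density of $W=W_{\theta,a}$, then
$$
WQ(B)-W(B)=\mathbb E\big[(w(\psi)-w(\psi'))\,\mathbf 1\{\psi'\in B\}\big].
$$
The absolute value of this is at most
$$
\Lambda\,\mathbb E\|\psi-\psi'\|_\infty\le2\Lambda\,\mathbb E\|\psi-Z/N\|_\infty\le\Lambda\sqrt{2\ln(2n)/N},
$$
by the maximal inequality for sub-Gaussian variables. Summing over the $n$ arms gives at most $s_\theta/2$. ∎

**Proof of Proposition 5.6.** (a) Choose $j\in[L]$ with $\varepsilon/2\le2^{-j}\le\varepsilon$. Utilities lie in $[0,1]$, so the randomization in offer $j$ costs an agent at most $\varepsilon$. Every agent who gains at least $\varepsilon$ from the data therefore accepts this offer.

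Each such agent is randomized to a given arm with probability at least $\varepsilon/(2nL)$, independently of the others. The expected number of these samples is at least $8N$ per arm. By the Chernoff bound, an arm gets fewer than $N$ samples with probability at most $e^{-N}$.

Compute $Z$ from the first $N$ samples of each arm, and define it arbitrarily if there are fewer. In each state, we may view the outcomes of an arm as being read from an i.i.d. sequence drawn in advance. So $Z$ is wrong with probability at most
$$
ne^{-N}+2n|\Omega|e^{-N\Delta^2/2}\le3n|\Omega|e^{-N\Delta^2/2}.
$$
Now use (C.1) and (3.1).

(b) Group the states into classes that agree on the outcome distributions of all arms that are somebody's favorite. We argue by induction over the participants. Suppose all earlier participants received their favorite arms, almost surely in every state. Let the current agent have type $\theta$ and favorite arm $a^*$, and fix $a\ne a^*$.

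The probability that she gets arm $a$ depends only on the class $\mathcal C$ of the state; call it $h_a(\mathcal C)$. By full support, $h_a$ is either zero on all classes or positive on all classes. Let
$$
g_a(\mathcal C)=\sum_{\psi\in\mathcal C}P_\theta(\psi)\big(U_\theta(\psi,a^*)-U_\theta(\psi,a)\big).
$$
Each $g_a(\mathcal C)$ is nonnegative, since she would not gain from learning the class. Some $g_a(\mathcal C)$ is positive, since her favorite arm is unique. BIR requires $\sum_{a\ne a^*}\sum_{\mathcal C}h_a(\mathcal C)\,g_a(\mathcal C)\le0$. Hence $h_a=0$ for every $a\ne a^*$. ∎
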